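\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\let\eps=\varepsilon
\def\alabel{\upshape({\itshape \alph*\,})}

\begin{document}
\title{On Prescribed Sums of Lattice Points in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorems of Erd\H os--Ginzburg--Ziv and of Kemnitz--Reiher provide $n$ lattice points
whose sum is divisible by $n$. Results of this kind have companions stating that every
residue class occurs as such a sum, unless too many of the points lie in a proper coset.
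We show that the natural dimension-free form of this principle is false. For all $n\ge 2$,
$k$, and $\eps>0$ there are subsets of $\Z_n^d$ of which no coset of index $N$ contains a
proportion larger than $N^{\eps-1}$, but whose $k$-fold sums make up an exponentially
small part of the group.
\end{abstract}

\maketitle

\section{Introduction}

Let $f(n,d)$ be the least integer such that among any $f(n,d)$ points of $\Z^d$ one can
find $n$ with a sum divisible by $n$. The equation $f(n,1)=2n-1$ is due to P.~Erd\H os,
A.~Ginzburg, and A.~Ziv~\cite{EGZ}, and Kemnitz' conjecture $f(n,2)=4n-3$ was confirmed by
C.~Reiher~\cite{Re}. In higher dimensions N.~Alon and M.~Dubiner~\cite{AD} obtained
$f(n,d)\le (Cd\log d)^dn$ and asked for a bound of the form $C^dn$. For later work on their
question we refer to D.~Zakharov~\cite{Za}, who proved $f(p,d)\le 4^dp$ for all primes $p$
that are large in terms of $d$, and to~\cite{SZ,HZ}. The correct base of the exponential is
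unknown.

Several of these results come with a stronger statement in which zero plays no special
r\^ole. By a theorem of H.~B.~Mann~\cite{Ma}, if $2p-1$ residues modulo a prime $p$ are given
and none occurs more than $p$ times, then \emph{every} residue is the sum of $p$ of them. A
planar version, with bounds on the number of terms at a point and on a line, has been found
recently~\cite{Li}. The argument of Alon and Dubiner has the same shape: either all sums are
attained, or some hyperplane contains a certain proportion of the points and one can proceed
by induction. Since this proportion depends on $d$, their bound is superexponential.

It is therefore natural to ask for such a dichotomy with a constant loss per dimension.
Suppose that for every $m$ each affine subspace of codimension $m$ contains at most
$c^{-m}|A|$ points of a set $A\subseteq\Z_p^d$. Is every element of $\Z_p^d$ a sum of $p$
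elements of $A$, provided that $c$ exceeds some absolute constant? The question is of
particular interest for small~$c$. The base $4$ in~\cite{Za} stems from the slice rank
method, which is essentially sharp for multicoloured problems~\cite{LS}, whereas the passage
to a dense subspace makes real use of the fact that all summands come from one set.

In the third section we answer this question negatively. No constant $c$ has the desired
property. In fact, for a given $p$ no value $c<p$ suffices, even if $p$ summands are replaced
by any other bounded number. This is best possible, since $c=p$ forces $A=\Z_p^d$. The
construction is explicit and works for all moduli.

The closest earlier results known to us are the intersecting spread set systems of
S.~Lovett, N.~Solomon, and J.~Zhang~\cite{LSZ} (see also~\cite{ALWZ}). They concern pairs of
sets, and the trees used below can be viewed as an iteration of that idea. In the opposite
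direction, Z.~Kelley and R.~Meka~\cite{KM} derived equidistribution of sums from a much
stronger hypothesis, in which the permitted gain of density does not grow with the
codimension. We should say plainly that our result is a negative one. It excludes a natural
approach to the growth of $f(n,d)$, but it neither determines this growth nor improves the
known bounds.

\section{Preliminary Results}

\subsection*{Notational conventions}
Throughout, $n\ge 2$ and $r\ge 2$ are integers. For a finite set $Z$ we write $\Z_n^Z$ for the
group of vectors indexed by $Z$, and $e_i$ for its unit vectors. A nonempty subset $A$ of a
finite abelian group $G$ is called \emph{$\eps$-balanced} if
\[
	|A\cap (x+H)|\le [G:H]^{\eps-1}\,|A|
\]
holds for every subgroup $H\subseteq G$ and every $x\in G$. The case $H=\{0\}$ shows that then
$|A|\ge |G|^{1-\eps}$. For $G=\Z_p^d$ the definition is the condition from the introduction
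with $c=p^{1-\eps}$. Random elements of finite sets are always uniformly distributed.

\bigskip

Our sets have two kinds of coordinates. Those of the first kind are arbitrary, and their
values determine which coordinates of the second kind have to vanish. The following lemma
reduces the balance of such a set with respect to all subgroups to a condition on sets of
coordinates.

\begin{lem}\label{lem:crit}
Let $Y$ and $Z$ be finite sets, and let a set $F(y)\subseteq Z$ be given for every
$y\in\Z_n^Y$. Suppose that all these sets have the same size, and that a random $y\in\Z_n^Y$
satisfies
\begin{equation}\label{eq:moment}
	\E\, n^{r|I\cap F(y)|}\le 2^{|I|}\qquad\text{for every } I\subseteq Z\,.
\end{equation}
Then the set
\[
	A=\bigl\{(y,z)\in\Z_n^Y\times\Z_n^Z \,\big|\, z_i=0 \text{ for all } i\in F(y)\bigr\}
\]
is $\frac1r$-balanced.
\end{lem}

\begin{proof}
As the sets $F(y)$ have equal size, a random point $(y,z)$ of $A$ is obtained by choosing
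first $y$ at random and then $z$ at random among the vectors vanishing on $F(y)$. Given a
surjective homomorphism $\pi\colon \Z_n^Y\times\Z_n^Z\to Q$ and some $g\in Q$, we need to show
\[
	\PP\bigl(\pi(y,z)=g\bigr)\le |Q|^{1/r-1}\,.
\]

Let $Q_0$ be the subgroup generated by the elements $g_i=\pi(0,e_i)$ with $i\in Z$, and let
$I\subseteq Z$ be a minimal set such that the $g_i$ with $i\in I$ still generate $Q_0$. If these
generators are added one at a time, each of them at least doubles the subgroup generated so
far. Hence
\begin{equation}\label{eq:gen}
	2^{|I|}\le |Q_0|\,.
\end{equation}

For fixed $y$ the element $\pi(y,z)$ is uniformly distributed on $\pi(y,0)+Q_y$, where $Q_y$ is
generated by the $g_i$ with $i\in Z\setminus F(y)$. The quotient $Q_0/Q_y$ is generated by the
images of the $g_i$ with $i\in I\cap F(y)$, each of which has order at most $n$. Thus
\[
	|Q_y|\ge |Q_0|\,n^{-|I\cap F(y)|}\,.
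\]
Moreover, $\pi(y,z)=g$ is only possible if $y$ belongs to the set
$E=\{y\mid \pi(y,0)\in g+Q_0\}$. The homomorphism $y\mapsto\pi(y,0)+Q_0$ maps $\Z_n^Y$ onto
$Q/Q_0$, and so $\PP(y\in E)=|Q_0|/|Q|$. Now H\"older's inequality, \eqref{eq:moment},
and~\eqref{eq:gen} yield
\[
	\PP\bigl(\pi(y,z)=g\bigr)
	\le \frac{\E\bigl[1_E(y)\,n^{|I\cap F(y)|}\bigr]}{|Q_0|}
	\le \frac{1}{|Q_0|}\Bigl(\frac{|Q_0|}{|Q|}\Bigr)^{1-1/r}2^{|I|/r}
	\le |Q|^{1/r-1}\,. \qedhere
\]
\end{proof}

The sets $F(y)$ will be defined by means of rapidly branching trees. Put $s_0=d_0=1$ and, for
$\ell\ge 1$,
\begin{equation}\label{eq:rec}
	t_\ell=n^{(r+1)s_{\ell-1}}\,,\qquad
	s_\ell=t_\ell s_{\ell-1}\,,\qquad
	d_\ell=(r+1)s_{\ell-1}+t_\ell d_{\ell-1}\,.
\end{equation}

\begin{lem}\label{lem:num}
These numbers satisfy
\begin{enumerate}[label=\alabel]
\item\label{it:a} $\sum_{\ell\ge 0}n^{-s_\ell}<\ln 2$
\item\label{it:b} and $d_\ell\le b^{\,d_{\ell-1}}$ for all $\ell\ge1$, where $b=n^{r+2}$.
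\end{enumerate}
\end{lem}

\begin{proof}
The sequence $(s_\ell)$ is strictly increasing and $s_1\ge 4$. So the sum in~\ref{it:a} is at
most $\frac12+\sum_{s\ge 4}2^{-s}=\frac58<\ln 2$.

For~\ref{it:b} we note that $s_\ell\le d_\ell$ holds by induction, and that
$(r+1)s_{\ell-1}\le t_\ell$. Since $2x\le n^x$ for every positive integer $x$, it follows that
\[
	d_\ell\le 2d_{\ell-1}t_\ell\le n^{d_{\ell-1}}\cdot n^{(r+1)d_{\ell-1}}\,. \qedhere
\]
\end{proof}

\section{Balanced Sets with Few Sums}

Fix integers $k\ge 1$ and $d\ge d_k$, and set $m=\lfloor d/d_k\rfloor$. Consider $m$ disjoint
rooted trees whose roots have height $k$ and whose leaves have height $0$, such that every
vertex of height $\ell\ge 1$ has exactly $t_\ell$ children, all of height $\ell-1$. Denote the
set of leaves below a vertex~$v$ by $L(v)$, where $L(v)=\{v\}$ if $v$ is a leaf itself. If $v$
has height~$\ell$, then $|L(v)|=s_\ell$.

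With every leaf we associate one coordinate, and with every vertex $v$ of height $\ell\ge 1$ a
block $Y_v$ of $(r+1)s_{\ell-1}$ further coordinates, all these blocks being disjoint. By~\eqref{eq:rec} each
tree accounts for $d_k$ coordinates. Let $Y$ be the union of the blocks $Y_v$, and let $Z$
consist of the leaves and of $d-md_k$ spare coordinates. We may thus identify $\Z_n^d$ with
$\Z_n^Y\times\Z_n^Z$.

A vertex $v$ that is not a leaf has exactly $|\Z_n^{Y_v}|$ children, and we fix a bijection
between $\Z_n^{Y_v}$ and the set of these children. For $y\in\Z_n^Y$ let $c_v(y)$ be the child
of $v$ corresponding to the restriction of $y$ to $Y_v$, and put
\[
	F(y)=\bigcup_v L\bigl(c_v(y)\bigr)\,,
\]
the union being taken over all vertices $v$ of positive height. In other words, $y$ selects one
child of each such vertex, and $F(y)$ consists of all leaves below selected children.

\begin{lem}\label{lem:spread}
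The sets $F(y)$ satisfy the assumptions of Lemma~\ref{lem:crit}.
\end{lem}

\begin{proof}
A leaf lies outside $F(y)$ if and only if the path leading to it from its root never enters a
selected child. There are $m\prod_{\ell=1}^k(t_\ell-1)$ such leaves, so $|F(y)|$ does not
depend on $y$.

Now let $I\subseteq Z$ and write $I_v=I\cap L(v)$. If $v$ has height $\ell\ge 1$, then at most
$|I_v|$ of its $t_\ell$ children $w$ satisfy $I_w\ne\varnothing$, and each of them has
$|I_w|\le s_{\ell-1}$. For random $y$ the child $c_v(y)$ is uniformly distributed, whence
\[
	\E\,n^{r|I_{c_v(y)}|}\le 1+\frac{|I_v|}{t_\ell}\,n^{rs_{\ell-1}}
	=1+|I_v|\,n^{-s_{\ell-1}}\le\exp\bigl(|I_v|\,n^{-s_{\ell-1}}\bigr)\,.
\]
The children $c_v(y)$ are independent, because the blocks $Y_v$ are disjoint. Furthermore
$|I\cap F(y)|\le\sum_v|I_{c_v(y)}|$, and the sets $I_v$ belonging to distinct vertices of the same
height are disjoint. Together with Lemma~\ref{lem:num}\ref{it:a} these facts give
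\[
	\E\,n^{r|I\cap F(y)|}\le\prod_v\E\,n^{r|I_{c_v(y)}|}
	\le\exp\Bigl(|I|\sum_{\ell=1}^k n^{-s_{\ell-1}}\Bigr)\le 2^{|I|}\,. \qedhere
\]
\end{proof}

\begin{lem}\label{lem:meet}
For all $y^{(1)},\ldots,y^{(k)}\in\Z_n^Y$, each of the $m$ trees has a leaf belonging to
$F(y^{(1)})\cap\dots\cap F(y^{(k)})$.
\end{lem}

\begin{proof}
Let $v_k$ be the root of the tree, and define $v_{\ell-1}=c_{v_\ell}(y^{(\ell)})$ successively
for $\ell=k,k-1,\ldots,1$. For every $\ell$ the leaf $v_0$ lies in $L(v_{\ell-1})$, which is a
subset of $F(y^{(\ell)})$.
\end{proof}

\begin{thm}\label{thm:main}
Let $n\ge 2$, $k\ge 1$, and $0<\eps<1$. There are $d_*$ and $\delta>0$ such that for every
$d\ge d_*$ some $\eps$-balanced set $A\subseteq\Z_n^d$ has the following properties.
\begin{enumerate}[label=\alabel]
\item\label{it:1} For any $k$ points of $A$, not necessarily distinct, there is a coordinate in which all of
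	them vanish.
\item\label{it:2} At most $e^{-\delta d}n^d$ elements of $\Z_n^d$ are integer combinations of
	$k$ or fewer points of~$A$.
\end{enumerate}
For $d_*$ one can take an exponential tower of $k$ copies of $n^{\lceil 1/\eps\rceil+2}$.
\end{thm}

\begin{proof}
Carry out the above construction with $r=\lceil 1/\eps\rceil$. This is possible whenever
$d\ge d_k$, and by Lemma~\ref{lem:num}\ref{it:b} the number $d_k$ does not exceed the stated
tower. The set $A$ defined in Lemma~\ref{lem:crit} is $\eps$-balanced by that lemma and
Lemma~\ref{lem:spread}.

According to Lemma~\ref{lem:meet}, any $k$ points of $A$ vanish simultaneously at some leaf of
each tree. This proves~\ref{it:1}. It also shows that every integer combination of at most $k$
points of $A$ vanishes at some leaf of each tree. The proportion of vectors in $\Z_n^d$ with the
latter property is $(1-\beta)^m\le e^{-\beta m}$, where $\beta=(1-1/n)^{s_k}$. Because of
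$m\ge d/(2d_k)$, assertion~\ref{it:2} holds with $\delta=\beta/(2d_k)$.
\end{proof}

To answer the question from the introduction, let $1<c<p$ and apply the theorem with $n=k=p$ and
$p^{1-\eps}=c$. The bound on $d_*$ also shows that for fixed $n$ and $\eps$ an $\eps$-balanced
subset of $\Z_n^d$ may require $\log^*d-O(1)$ summands to represent the whole group, where
$\log^*$ denotes the iterated logarithm.

A translation of $A$ shows that balance alone does not produce zero-sums of any bounded length other
than the multiples of $n$.

\begin{cor}
For all $n\ge 2$, $k\ge 1$, $0<\eps<1$, and all sufficiently large $d$ there is an
$\eps$-balanced set $B\subseteq\Z_n^d$ such that a sum of $j\le k$ points of $B$, repetitions
being allowed, can only vanish if $j$ is divisible by $n$.
\end{cor}

\begin{proof}
Take $B=A+(1,\ldots,1)$ with $A$ as in Theorem~\ref{thm:main}. Translations preserve balance, and by~\ref{it:1}
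every sum of $j\le k$ points of $B$ has a coordinate congruent to~$j$.
\end{proof}

Finally we observe that any example based on common zeros can only handle a very slowly growing
number of summands. A random subset $W$ of $\{1,\ldots,d\}$, with an arbitrary distribution, is
called \emph{$\kappa$-spread} if $\PP(I\subseteq W)\le\kappa^{-|I|}$ holds for all~$I$. We use the
following form of the spread lemma~\cite{ALWZ,FKNP}. There is an absolute constant $K$ such that,
if $d\ge 2$ and $W$ is $(K\log d)$-spread, then more than half of all subsets of
$\{1,\ldots,d\}$ contain a possible value of $W$.

\begin{prop}
Fix $0<\eps<1$ and let $d\ge 3$. Every $\eps$-balanced set $A\subseteq\Z_n^d$ contains
$O_\eps(1+\log\log d)$ points that do not vanish simultaneously in any coordinate.
\end{prop}

\begin{proof}
Choose $j$ points of $A$ independently at random, and let $W$ be the set of coordinates in which
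all of them vanish. The vectors vanishing on a given set $I$ form a subgroup of index $n^{|I|}$,
so $W$ is $n^{(1-\eps)j}$-spread. Let $j\ge 1$ be minimal with $2^{(1-\eps)j}\ge K\log d$. By the spread
lemma there is a subset of $\{1,\ldots,d\}$ such that both it and its complement contain a
possible value of $W$. These two values are disjoint, and the at most $2j$ points giving rise to
them are as required.
\end{proof}

In all our examples the dimension is large compared to the modulus. Whether the question from the
introduction has a positive answer when $p$ is large compared to $d$ is left open.

\end{document}
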